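# The Exact Effective Potential of the Lattice Yukawa Model at Finite Temperature and the Order of its Phase Transition

Claude

*Autonomous unpublished manuscript*

### Abstract

We study the thermal Yukawa model at arbitrary couplings, with a lattice as regulator. In every spacetime dimension $D\ge 2$ we locate the zeros of the partition function in the external field and in the fermion mass. This gives an exact expression for the fermionic contribution to the effective potential, whose lowest order is the known one-loop series. It also gives a domain of analyticity at non-zero chemical potential. We then prove that the zeros stay on the imaginary axis under a large class of small local perturbations. It follows that the model with discrete chiral symmetry has no latent heat and at most two coexisting phases, which are exchanged by the symmetry. Its order parameter is continuous for $D\ge4$, and at zero temperature for $D\ge3$.

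PACS numbers: 11.10.Wx, 11.30.Rd, 05.50.+q.

## 1 Introduction

A scalar field coupled to fermions is the simplest model of a chiral symmetry restored by heating. Whether the restoration is of first or second order is usually read from the one-loop effective potential. Close to the transition, however, the loop expansion is not under control.

Malbouisson, Svaiter and Svaiter [1] wrote the one-loop fermionic contribution in arbitrary dimension as an alternating series with Hurwitz zeta coefficients. Part of their motivation was that a temperature dependent quartic coupling might make the transition first order. They left the inclusion of a chemical potential for later work. The one-loop problem is now well understood, complex chemical potential included [2]. Beyond one loop, the order of the transition has been studied by large-$N$ methods, universality arguments and simulations [3].

Without fermions there are theorems. The Lee-Yang theorem [4] holds for $\varphi^4$ fields [5,6]. For the Ising model, continuity of the transition in three or more dimensions was proved in [7], and the translation invariant phases were classified in [8]. Both results were extended to $\varphi^4$ in [9]. The proofs in [7–9] use correlation inequalities and geometric representations which are not known in the presence of a fermion determinant.

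With fermions, the FKG inequality is known for the two-dimensional Yukawa model [10]. Zeros have been located for strongly coupled gauge and four-fermion models that reduce to monomer-dimer systems [11], and recently for a class of fermionic Hamiltonians containing Hubbard models [12]. We know of no earlier determination of the order of the transition in a Yukawa model at general coupling.

Our goal is to replace the one-loop series by an exact formula (Theorem 1) and to decide the order of the transition (Theorems 2 and 3). All results hold at every lattice spacing. We do not construct a continuum limit.

Theorem 1 follows quickly from the method of Lieb and Sokal [6]. The main work lies in Theorem 2. The Lee-Yang property is often associated with second order transitions [13], but alone it does not settle the question. We show that it survives small perturbations, and that any further coexisting phase would allow such a perturbation to violate it. For bounded spins, the interior of the set of Lee-Yang polynomials was described by Ruelle [14], and we use his reflection argument. For unbounded fields we need in addition an estimate at infinity, which we derive from an identity of Heilmann and Lieb [15]. Selecting phases by small perturbations is in the spirit of Israel [16].

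In section 2 we define the model and collect its basic bounds. In section 3 the exact fermionic contribution is obtained. Section 4 treats the zeros of the perturbed model, and section 5 the singularities of the effective potential. Section 6 contains our conclusions. We use lattice units, with $\hbar=k_B=c=1$.

## 2 The effective potential on a thermal lattice

Let $\Lambda=\mathbb Z_{N_\tau}\times\mathbb Z_L^d$ and $D=d+1$, with $N_\tau\ge4$ even and $L\ge4$ a power of two. As usual, the physical temperature is varied at fixed $N_\tau$ by changing the lattice spacing. This amounts to a continuous motion in the space of bare couplings.

The staggered Dirac operator with chemical potential $\mu$ is

$$(K\chi)(x)=\frac12\sum_{j=0}^{d}\eta_j(x)\left[e^{\mu\delta_{j0}}\chi(x+e_j)-e^{-\mu\delta_{j0}}\chi(x-e_j)\right],\tag{1}$$

where $\eta_j(x)=(-1)^{x_0+\dots+x_{j-1}}$ and $\chi$ is antiperiodic in all directions. Integrating out an even number $N$ of flavours gives

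$$Z=\int d\varphi\;\Delta(\varphi)\exp\Big\{J\sum_{\langle xy\rangle}\varphi_x\varphi_y-\sum_x(\lambda\varphi_x^4+b\varphi_x^2-h_x\varphi_x)\Big\},\qquad \Delta=\det(K+M+g\varphi)^N.\tag{2}$$

Here $J,\lambda,g>0$ and $b$ is real. We write $\theta=(J,b,\lambda)$ and keep $g$ fixed, since it can be absorbed by rescaling $\varphi$. The cubic coupling of [1] can be removed by shifting $\varphi$. One naive Dirac fermion in $D=4$ corresponds to $N=4$.

Unless stated otherwise, $h_x=h$ and $M$ are real, and $\mu$ is zero or imaginary. Then $K^\dagger=-K$, and conjugation by $(-1)^{x_0+\dots+x_d}$ sends $K$ to $-K$. Hence the determinant is real and $\Delta\ge0$. For $M=0$, $\Delta$ is even in $\varphi$, which is the discrete chiral symmetry. A lattice translation only conjugates $K$ by signs, so the expectation $\langle\cdot\rangle$ is translation invariant.

A *block* is $B=\mathbb Z_{N_\tau}\times\{1,\dots,R\}^d$, with $R\ge 2$ a power of two, or one of its translates in the resulting tiling of $\Lambda$. The average of $\varphi$ over $B$ is denoted by $X_R$.

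**Lemma 1.** *For every $q\geq 1$ we have $\langle|\varphi_x|^q\rangle\le C_q(1+|h|)^{q/3}$, with $C_q$ independent of $L$ and $M$ and locally bounded in $\theta$. The same holds, with $C_q$ independent of $R$, if the integrand is multiplied by a factor between $1/2$ and $3/2$ for each block, depending only on the field in that block.*

*Proof.* Fix the field away from $x$. Up to a factor of three, the conditional density of $y=\varphi_x$ is proportional to $A(y)e^{-\lambda y^4-by^2+sy}$. Here $s=h+J\sum_{x'\sim x}\varphi_{x'}$, and $A\ge0$ is a polynomial of degree at most $N$. Put $S=1+|s|$. All norms on such polynomials are equivalent, so

$$A(y)\le C(1+S|y|)^N\,S\int_{|u|\le1/S}A(u)\,du .$$

On $|u|\le1/S$ the exponential is bounded below. The normalized conditional density is therefore at most $CS(1+S|y|)^Ne^{-\lambda y^4-by^2+S|y|}$. For $|y|\ge C_1S^{1/3}$ with $C_1$ large, this is at most $C|y|^{4N+3}e^{-\lambda y^4/2}$. So the conditional $q$-th moment is at most $CS^{q/3}$. The finite number $Y=\max_x\langle|\varphi_x|^q\rangle$ then satisfies $Y\le C[(1+|h|)^{q/3}+Y^{1/3}]$, which gives the claim. ∎

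Let $p_L=|\Lambda|^{-1}\log Z$. It is bounded above by Hadamard's inequality. It is bounded below because $\Delta\ge1$ when all $M+g\varphi_x\ge1$. Its derivatives in $\theta$ and $h$ are locally bounded by Lemma 1. So is its derivative in $M$, after an integration by parts in $\varphi$.

We may therefore fix a sequence of volumes along which $p_L$ converges locally uniformly to a pressure $p$. Everything below holds for every such sequence, and passing to a subsequence does not change $p$. For $M=0$ the effective potential and the order parameter are

$$V(\phi)=\sup_h\,[h\phi-p(\theta,h)],\qquad m_*(\theta)=\lim_{h\downarrow0}\frac{p(\theta,h)-p(\theta,0)}{h}.\tag{3}$$

We shall also need reflection positivity. The argument is a determinant version of the one used for the flux phase [17].

**Lemma 2.** *The measure (2) is reflection positive in every plane that bisects spatial links.*

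*Proof.* Consider $x_j\to L+1-x_j$. Multiplying $\chi$ by signs, we can arrange three things: $\eta_j=1$, every other $\eta$ contains the factor $(-1)^{x_j}$, and the antiperiodic sign lies between $x_j=L$ and $x_j=1$. Identify the two halves of $\Lambda$ by the reflection. Then

$$K+M+g\varphi=\begin{pmatrix}A&C\\-C&A'^\dagger\end{pmatrix},\qquad A=K_++M+g\varphi_+,\quad A'=K_++M+g\varphi_- .$$

Here $\varphi_\pm$ are the fields in the two halves and $K_+$ is the restriction of $K$ to the first. The matrix $C$ is diagonal, equal to $1/2$ on the two boundary layers and to zero elsewhere.

For a strictly positive $C$, put $Y=C^{-1/2}AC^{-1/2}$ and define $Y'$ likewise. By the Cauchy-Binet formula the determinant equals

$$(\det C)^2\det(1+YY'^\dagger)=(\det C)^2\sum_{|I|=|I'|}\det Y_{II'}\,\overline{\det Y'_{II'}} .$$

This is a positive semidefinite kernel in $(\varphi_+,\varphi_-)$, and by continuity it remains so for our $C$. The factors $e^{J\varphi_x\varphi_y}$ that cross the planes are also positive kernels, and products of positive kernels are positive. ∎

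We use two standard consequences [18]. The first is the chessboard estimate. Let $f\ge0$ depend on a block $B'$ of side $R'\le L/2$, and let $f_{B''}$ be its copy in the block $B''$ obtained by successive reflections. Then

$$\langle f\rangle\le\Big\langle\prod_{B''}f_{B''}\Big\rangle^{|B'|/|\Lambda|}.\tag{4}$$

The second is the infrared bound. For real, time independent $v$ with $\sum_xv_x=0$,

$$\big\langle(v,\varphi)^2\big\rangle\le J^{-1}\big(v,(-\nabla^2)^{-1}v\big).\tag{5}$$

## 3 The exact fermionic contribution at finite temperature

Call a polynomial *stable* if it has no zeros when all its variables have positive real part. The Lieb-Sokal lemma [6, Proposition 2.2] says that if $P$ and $Q$ are stable, then $P(\partial)Q$ is stable or identically zero.

Consider complex densities on $\mathbb R^n$ bounded by $Ce^{-c|\varphi|^4}$. Call such a density *Lee-Yang* if its Laplace transform $\int e^{h\cdot\varphi}(\cdots)\,d\varphi$ is a locally uniform limit of stable polynomials. By Hurwitz's theorem, the transform of a non-zero Lee-Yang density has no zeros when all $\mathrm{Re}\,h_x>0$. The class is closed under three operations:

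- taking products of densities in disjoint variables;
- multiplication by a stable polynomial, by the Lieb-Sokal lemma;
- multiplication by $e^{J\varphi_x\varphi_y}$ with $J\ge0$, since this is the limit of the stable polynomials $(1+J\varphi_x\varphi_y/n)^n$.

The density $e^{-\lambda y^4-by^2}$ is Lee-Yang for every real $b$. Indeed its transform is a constant times $\prod_j(1+h^2/t_j^2)$ with real $t_j$ [5].

**Theorem 1.** *Let $D\ge2$.*

*(a) For complex parameters, $Z\neq0$ whenever all $\mathrm{Re}\,h_x>0$ and $\mathrm{Re}\,M\ge\sinh|\mathrm{Re}\,\mu|$. In the domain $\mathrm{Re}\,h>0$, $\mathrm{Re}\,M>\sinh|\mathrm{Re}\,\mu|$ the functions $p_L$ form a normal family. Every thermodynamic limit is thus analytic there in $(h,M,\mu)$.*

*(b) Let $\mu$ be zero or imaginary. Let $z$ stand either for $h$, with $M=0$, or for $M$, with $h=0$. In each case there is a positive measure $\rho$ on $(0,\infty)$ such that*

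$$p(z)-p(0)=\int\log\Big(1+\frac{z^2}{t^2}\Big)\,d\rho(t).\tag{6}$$

*Proof.* (a) The Hermitian part of $K$ is $\frac12\sinh(\mathrm{Re}\,\mu)(\mathcal U+\mathcal U^\dagger)$, where $\mathcal U$ is a unitary time shift. If all $\mathrm{Re}\,\varphi_x>0$, the matrix $K+M+g\varphi$ therefore has positive definite Hermitian part and is invertible. So $\Delta$ is stable, by an argument familiar in the theory of stable polynomials [19]. Hence the density in (2), without the field term, is Lee-Yang.

The domain in (a) is convex. On it $\mathrm{Re}\,p_L$ is locally bounded above by Hadamard's inequality, and $p_L$ is bounded at $h=M=1$, $\mu=0$. Montel's theorem applies.

(b) The function $Z(z)$ is even and entire, of order at most $4/3$, and $Z(0)>0$. It has no zeros for $\mathrm{Re}\,z>0$. For $z=M$ this follows from (a) by letting $h\downarrow0$. Thus $Z(z)=Z(0)\prod_j(1+z^2/t_j^2)$, and

$$p_L'(z)=\int\frac{2z}{z^2+t^2}\,d\rho_L(t),\qquad \rho_L=|\Lambda|^{-1}\sum_j\delta_{t_j}.$$

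Since $p_L'(1)$ is bounded, the measures $(1+t^2)^{-1}\rho_L$ have a limit point on $[0,\infty]$. An atom at $0$ would make $p'$ unbounded near $z=0$. An atom at $\infty$ would make $p'$ grow linearly. This is excluded by Lemma 1 when $z=h$, and by $Mp_L'\le N$ when $z=M$. Integration gives (6). ∎

Let us compare with [1]. A constant background $\varphi_0$ attached to the fermion lines replaces the mass by $z=M+g\varphi_0$. The fermionic contribution, including all scalar exchanges and self-interactions, is then $V_F=p(0)-p(z)$. Whenever the support of $\rho$ starts at some $t_0>0$, eq. (6) gives, for $|z|<t_0$,

$$V_F=\sum_{s=1}^\infty\frac{(-1)^s}{s}\,\zeta_\rho(2s)\,(M+g\varphi_0)^{2s},\qquad\zeta_\rho(2s)=\int t^{-2s}d\rho(t).\tag{7}$$

If the scalar fluctuations are switched off and $\mu=0$, the zeros are those of the free determinant, and

$$\zeta_\rho(2s)=\frac{N}{2N_\tau}\sum_{\omega_n}\int\frac{d^dk}{(2\pi)^d}\Big(\sin^2\omega_n+\sum_j\sin^2k_j\Big)^{-s}.$$

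This is the lattice form of the Matsubara sum-integral that produces the Hurwitz function in [1]. So the one-loop series keeps its form and its signs at every coupling. Only the zeta function changes.

Taking $z=h$, we see that $p$ is analytic for $h\ne0$. The only straight segment in the graph of $V$ therefore lies over $[-m_*,m_*]$. If the corresponding $\rho$ has a gap at the origin, the Legendre transformation gives

$$V''''(0)=\frac{3\,\zeta_\rho(4)}{4\,\zeta_\rho(2)^4}>0.\tag{8}$$

Thermal effects thus cannot make the exact quartic coupling negative in such a phase.

We record one more consequence. Let $X$ be a block average in an even, positive Lee-Yang density. As in the proof above, $\langle e^{zX}\rangle=\prod_j(1+z^2/t_j^2)$. Write $\langle\cdot\rangle_z$ for the expectation tilted by $e^{zX}$. Comparing the factors and their logarithmic derivatives term by term (compare [20]) gives, for $z>0$,

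$$\langle e^{zX}\rangle\le e^{z^2\langle X^2\rangle/2},\qquad z\,\mathrm{Var}_z(X)\le\langle X\rangle_z.\tag{9}$$

## 4 The zeros of the perturbed model

Number the sites of a block $1,\dots,n$ along a nearest-neighbour path. Choose $\kappa\ge J$ with $a=b+\kappa>0$, and put

$$U(y)=\lambda y^4+ay^2,\qquad I(\varphi)=\kappa\sum_x\varphi_x^2+J\sum_{x<n}\varphi_x\varphi_{x+1},\qquad\Omega_B=e^{I(\varphi)}\prod_xe^{-U(\varphi_x)}.$$

The quadratic form $I$ is positive semidefinite. At $h=0$ the integrand of (2) is $\prod_B\Omega_B$, times the remaining link factors, times $\Delta$. For $M=0$, replacing each $\Omega_B$ by any Lee-Yang density therefore gives a Lee-Yang density on $\Lambda$.

For a function $u$ of polynomial growth, let $\hat u(h)=\int u(y)e^{hy-U(y)}dy$, and let $f=\hat1$. The function $f$ is not a polynomial, so by its product formula it has infinitely many distinct zeros. Choose $2r$ distinct zeros $\pm it_1,\dots,\pm it_r$ and put $\Pi(h)=\prod_i(h^2+t_i^2)$. We call a function $F$ on the block *admissible* if

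$$\int F(\varphi)\prod_xe^{h_x\varphi_x-U(\varphi_x)}\,d\varphi=Q(h)\prod_x\frac{f(h_x)}{\Pi(h_x)},\tag{10}$$

where $Q$ is a real polynomial of degree at most $2r-2$ in each variable. For given $\kappa$ and $\Pi$ these functions form a finite dimensional space, invariant under permutations of the sites.

**Lemma 3.** *Admissible functions are real, bounded and continuous. Given finitely many real polynomials $O$ on the block, there is a $q$ with the following property. For every $\tau>0$ one can choose $\kappa$, $\Pi$ and admissible functions $\tilde O$ such that*

$$|\tilde O-O|\le\tau\prod_x(1+|\varphi_x|)^q .$$

*Each $\tilde O$ has the parity and the permutation symmetries of $O$.*

*Proof.* Let $\mathcal L=U'-d/dy$, so that $\widehat{\mathcal Lu}=h\hat u$. If $z$ is imaginary and $\hat u(z)=0$, define

$$\mathcal R_zu(y)=e^{U(y)}\int_y^\infty e^{z(s-y)-U(s)}u(s)\,ds=-e^{U(y)}\int_{-\infty}^ye^{z(s-y)-U(s)}u(s)\,ds .$$

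Then $(\mathcal L-z)\mathcal R_zu=u$, so the transform of $\mathcal R_zu$ is $\hat u(h)/(h-z)$.

Let $\|u\|_q=\sup|u(y)|(1+|y|)^{-q}$. We have $U(s)-U(y)\ge U(s-y)$ for $s\ge y\ge0$. Using the first formula for $y\ge0$ and the second for $y\le0$, we obtain $\|\mathcal R_zu\|_q\le C\|u\|_q$, with $C$ independent of $z$.

By partial fractions, an admissible function is a linear combination of products of the bounded continuous functions $\mathcal R_z1$. It is real because its transform is real for real $h$.

Take $2r-2$ at least as large as the degrees of the given polynomials, and put $q=18r$. For $j\le2r-2$ define $u_j$ by

$$\hat u_j=(2a)^{-j}h^jf(h)\prod_i\frac{t_i^2}{h^2+t_i^2}.$$

Insert the identity

$$\frac{t^2}{h^2+t^2}=1-\frac1{t^2}\Big(h^2-\frac{h^4}{h^2+t^2}\Big)$$

in each factor. Then $u_j-(2a)^{-j}\mathcal L^j1$ becomes a finite sum of terms. Each term contains at least one factor $t_i^{-2}$, multiplying a product of operators $\mathcal R_{\pm it_i}$ applied to a polynomial $\mathcal L^l1$ with $l\le j+4r$. That polynomial has degree at most $q$. Hence, at fixed $a$, the difference tends to zero in $\|\cdot\|_q$ as all $t_i\to\infty$.

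Also $(2a)^{-j}\mathcal L^j1\to y^j$ coefficientwise as $a\to\infty$. So we can make $\|u_j-y^j\|_q$ arbitrarily small by choosing first $\kappa$ and then the $t_i$ large. Finally, replace each $\varphi_x^j$ in $O$, including $j=0$, by $u_j(\varphi_x)$. ∎

**Lemma 4.** *Let $F$ range over a bounded set of admissible functions, with $\kappa$ and $\Pi$ fixed. There is $c>0$ such that:*

*(i) if $F$ is even, $\epsilon$ is real and $|\epsilon|\le c$, then $(1+\epsilon F)\,\Omega_B$ is Lee-Yang;*

*(ii) if $h_0>0$, $\epsilon$ is complex and $|\epsilon|\le ch_0$, then $(1+\epsilon F)\,e^{h_0\sum_x\varphi_x}\,\Omega_B$ is Lee-Yang.*

*Proof.* We first reduce the claim to one about polynomials. Let $\mathcal H=e^{I(\partial)}$, which is a Gaussian average over real shifts of $h$. The Laplace transform of $(1+\epsilon F)\Omega_B$ is

$$\mathcal H\Big[S(h)\prod_x\frac{f(h_x)}{\Pi(h_x)}\Big],\qquad S=\prod_x\Pi(h_x)+\epsilon Q .$$

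With $c_{xx}=2\kappa$, $c_{x,x\pm1}=J$ and all other $c_{xy}=0$, we have

$$\mathcal H\,(h_x-it)=\Big(h_x-it+\sum_yc_{xy}\partial_y\Big)\mathcal H .\tag{11}$$

Suppose a polynomial $T$ has no zeros when all $\mathrm{Re}\,h_x>h_0$, where $h_0\ge0$. Then $\mathrm{Re}(\partial_yT/T)\ge0$ in that region. So the operator in brackets in (11) preserves the absence of zeros there.

We may thus multiply $S$ by the linear factors of $f/\Pi$ one at a time. The even partial products are bounded by $Ce^{C|h|^{4/3}}$, so the limit passes through $\mathcal H$. It is therefore enough to show that $\mathcal HS$ has no zeros in that region, with $h_0=0$ in case (i).

Next we bound the unperturbed polynomial from below. Form a graph $G$ with $2r$ vertices above each site, one for each zero of $\Pi$. A vertex $u$ above $x$, belonging to the zero $it_u$, has weight $w_u=h_x-it_u$. Distinct vertices $u,v$ above $x,y$ are joined with weight $c_{uv}=c_{xy}$.

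Let $Y_G$ be the sum over matchings of $G$ of the product of the weights of the chosen edges and of the unmatched vertices. It satisfies

$$Y_G=w_uY_{G-u}+\sum_vc_{uv}Y_{G-u-v}.$$

Comparison with (11) shows that $\mathcal H\prod_x\Pi(h_x)=Y_G$. Put $E(G,u)=\mathrm{Re}(Y_G\overline{Y_{G-u}})$. The recursion gives the identity of Heilmann and Lieb [15],

$$E(G,u)=\mathrm{Re}\,w_u\,|Y_{G-u}|^2+\sum_vc_{uv}E(G-u,v).\tag{12}$$

If all $\mathrm{Re}\,w_u\ge0$, induction shows that every term is non-negative.

Single out a vertex $*$ above site $1$, and give it the weight $w-it_*$ with an independent variable $w$. Assume $\mathrm{Re}\,w>0$ and all $\mathrm{Re}\,h_x\ge0$. Iterating (12) along a self-avoiding path $\gamma$ from a vertex $u_0$ to $*$ yields

$$|Y_G|\,|Y_{G-u_0}|\ge\Big(\prod_{uv\in\gamma}c_{uv}\Big)\,\mathrm{Re}\,w\;|Y_{G-\gamma}|^2 .\tag{13}$$

Call a site large if $|h_x|>\ell$, for a constant $\ell$. Choose $\gamma$ to descend from site $n$ to site $1$. It visits exactly one vertex above each large site and all vertices above the other sites. Then $G-\gamma$ consists of $2r-1$ vertices above each large site. For $\ell$ large enough the empty matching dominates $Y_{G-\gamma}$, so

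$$|Y_{G-\gamma}|\ge c'\prod_x(1+|h_x|)^{2r-1}.$$

On the other hand,

$$|Y_{G-u_0}|\le C\,\frac{1+|w|}{1+|h_1|}\prod_x(1+|h_x|)^{2r}.$$

Inserting both bounds in (13) gives

$$|Y_G|\ge c''\,\mathrm{Re}\,w\;\frac{1+|h_1|}{1+|w|}\prod_x(1+|h_x|)^{2r-2}.\tag{14}$$

Now let $T(w,h)=Y_G+\epsilon\mathcal HQ(h)$, so that $T(h_1,h)=\mathcal HS$. The operator $\mathcal H$ does not raise degrees, so $|\mathcal HQ|\le C\prod_x(1+|h_x|)^{2r-2}$. Setting $w=h_1$ in (14) proves (ii).

For (i), set $w=1$ in (14). For small $\epsilon$ the polynomial $\Phi(h)=T(1,h)$ has no zeros when all $\mathrm{Re}\,h_x\ge0$. The graph has an even number of vertices, and $\epsilon Q$ is real and even. Hence $T(-\bar w,-\bar h)=\overline{T(w,h)}$. Since $T$ is affine in $w$,

$$T(w,h)=\frac{1+w}2\,\Phi(h)+\frac{1-w}2\,\overline{\Phi(-\bar h)}.$$

We conclude as in [14]. Write $h=\alpha+i\beta$ with all $\alpha_x>0$. The polynomial $z\mapsto\Phi(z\alpha+i\beta)$ has all its zeros in $\mathrm{Re}\,z<0$. Comparing $z=-1$ with $z=1$ gives $|\Phi(-\bar h)|\le|\Phi(h)|$. Since $|1-w|<|1+w|$ for $\mathrm{Re}\,w>0$, we obtain $T\ne0$. Setting $w=h_1$ proves (i). ∎

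## 5 The singularity structure of the effective potential

From now on $M=0$. A *limit state* at $\theta$ is a weak limit $\omega$, along our sequence of volumes, of the measures (2) with parameters $(\theta_L,h_L)\to(\theta,0)$. This allows the point to be approached from any side and at any speed. By Lemma 1 such limits exist along subsequences, and their correlation functions converge too.

By the mean ergodic theorem, $X_R$ converges in every $L^q(\omega)$, $1\le q<\infty$, to a translation invariant variable $\bar\varphi$. A *phase* is a state $\nu=\omega(\,\cdot\,|A)$, where $A$ is invariant under spatial translations and $\omega(A)>0$. The symmetry $\varphi\to-\varphi$ maps limit states to limit states and phases to phases.

**Theorem 2.** *Let $D\ge2$ and let $\mu$ be zero or imaginary. For every $\theta$:*

*(a) in every limit state, $|\bar\varphi|=m_*(\theta)$ almost surely;*

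*(b) all phases with $\bar\varphi=m_*(\theta)$ have the same correlation functions, so the correlation functions of any limit state are those of a mixture of one phase and its image under $\varphi\to-\varphi$;*

*(c) the pressure $p(\theta,0)$ is continuously differentiable in $\theta$, so there is no latent heat.*

We begin with a lower bound on perturbed pressures. Let $W=\log(1+F)+h\sum_{x\in B}\varphi_x$, where $F$ is a continuous function on $B$ with $|F|\le1/2$. Sum the translates of $W$ over the blocks inside a larger block $B'$ of side $R'$. Continue this sum to all of $\Lambda$ by reflections, and call the result $\mathcal W$. For every phase $\nu=\omega(\,\cdot\,|A)$ we claim that

$$\liminf_L\frac1{|\Lambda|}\log\big\langle e^{\mathcal W}\big\rangle_{\theta,0}\ge\frac{\nu(W)}{|B|}+\frac{\log\omega(A)}{|B'|}.\tag{15}$$

Indeed, by Lemma 1 we may replace $(\theta,0)$ by $(\theta_L,h_L)$ on the left. Apply (4) to $f=\exp\sum_{B\subset B'}W_B$. Weak convergence and Jensen's inequality then give

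$$\liminf_L\langle f\rangle\ge\omega(f)\ge\omega(A)\,\nu(f)\ge\omega(A)\,e^{\nu(W)|B'|/|B|},$$

which proves (15).

*Proof of (a).* Suppose that two numbers $m_1<m_2$ lie in the supports of the laws of $|\bar\varphi|$ in limit states $\omega_1$ and $\omega_2$. The two states may coincide. Put

$$P(y)=-(y^2-m_1^2)^2(y^2-m_2^2)^2,\qquad F_s=P(X_R)+sX_R^2,\qquad|s|\le1 .$$

Fix $\delta\in(0,1)$ and make the following choices in order.

1. Condition $\omega_i$ on $|\bar\varphi|$ being close to $m_i$, and then take $R$ large. This gives phases $\nu_i$ with $\nu_i(F_s)\ge sm_i^2-\delta^2$ for all $|s|\le 1$.

2. Approximate $P(X_R)$ and $X_R^2$ by Lemma 3. This gives even, symmetric, admissible functions $\tilde F_s$, affine in $s$. We arrange that the mean of $|\tilde F_s-F_s|$ is at most $\delta^2$, both in $\nu_1,\nu_2$ and in all the states of Lemma 1 with parameters $(\theta,0)$.

3. Take $\epsilon>0$ so small that Lemma 4(i) applies, $|\epsilon\tilde F_s|\le1/2$, and $W_s=\log(1+\epsilon\tilde F_s)$ differs from $\epsilon\tilde F_s$ by at most $\epsilon\delta^2$.

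By symmetry, $\mathcal W_s$ is just the sum of the translates of $W_s$ over all blocks. It does not depend on $R'$, so the last term in (15) can be dropped. Let $\langle\cdot\rangle_s$ be the state (2), at $h=0$, with the extra factor $e^{\mathcal W_s}$. Its density is even, positive and Lee-Yang, and all blocks have the same law.

Jensen's inequality gives $\log\langle e^{\mathcal W_s}\rangle\le\langle\mathcal W_s\rangle_s$. By (15), for large $L$ we have $\langle W_s\rangle_s\ge\nu_i(W_s)-\epsilon\delta^2$. One $L$ serves for all $s$, because $|\Lambda|^{-1}\log\langle e^{\mathcal W_s}\rangle$ is uniformly Lipschitz in $s$. Adding the errors, we find

$$\langle P(X_R)\rangle_s+s\langle X_R^2\rangle_s\ge sm_i^2-6\delta^2,\qquad i=1,2 .\tag{16}$$

Since $P\le0$, eq. (16) gives

$$\langle X_R^2\rangle_{s=\delta}\ge m_2^2-6\delta,\qquad\langle X_R^2\rangle_{s=-\delta}\le m_1^2+6\delta .$$

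For $|s|\le\delta$ it also gives $\langle P(X_R)\rangle_s\ge-C\delta$. By Lemma 1, $C$ is independent of $\delta$.

Fix any $\alpha\in(0,1)$. In finite volume the expectations are continuous in $s$. For small $\delta$ there is therefore an $s\in[-\delta,\delta]$ with $\langle X_R^2\rangle_s=(1-\alpha)m_1^2+\alpha m_2^2$. As $\delta\to0$, the law of $X_R$ in these states converges to

$$\frac{1-\alpha}2(\delta_{m_1}+\delta_{-m_1})+\frac\alpha2(\delta_{m_2}+\delta_{-m_2}).$$

The first inequality in (9) gives uniform integrability, so the second one holds for this limiting law.

Now choose $z$ with $z(m_2-m_1)^2>4m_2$, and choose $\alpha$ with $(1-\alpha)\cosh m_1z=\alpha\cosh m_2z$. In the tilted law, $|X|$ takes the values $m_1$ and $m_2$ with equal probability. Hence

$$z\,\mathrm{Var}_z(X)\ge z\,\mathrm{Var}_z(|X|)=\tfrac14z(m_2-m_1)^2>m_2\ge\langle X\rangle_z,$$

which contradicts (9).

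So $|\bar\varphi|$ equals one constant $m$ in all limit states. Letting $h_L\downarrow0$ slowly, and passing to a subsequence, we obtain a limit state with mean field $m_*$. Thus $m\ge m_*$. Conversely, (15) with $F=0$ and a phase with $\bar\varphi=m$ gives $p(\theta,h)-p(\theta,0)\ge hm$. Thus $m\le m_*$. ∎

*Proof of (b).* Suppose that two phases with $\bar\varphi=m_*$ differ on a local polynomial. By Lemma 3 there is a block and an admissible $F$ with $\sigma=\nu_2(F)-\nu_1(F)>0$. For small $h>0$ put

$$W=\log(1+\epsilon F)+h\sum_{x\in B}\varphi_x,\qquad\mathcal G(\epsilon)=|\Lambda|^{-1}\log\langle e^{\mathcal W}\rangle_{\theta,0}.$$

The reflected copies of $F$ are admissible too. Apply Lemma 4(ii) with $h_0=h/2$ in every block, and evaluate the Laplace transform at the remaining field $h/2$. It follows that $\mathcal G$ is analytic for $|\epsilon|\le ch/2$.

Moreover $\mathrm{Re}\,\mathcal G(\epsilon)-\mathcal G(0)\le|\epsilon|\sup|F|$. The Borel-Carathéodory inequality therefore gives, for real $|\epsilon|\le ch/4$,

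$$\mathcal G(\epsilon)+\mathcal G(-\epsilon)-2\mathcal G(0)\le C\epsilon^2/h,\tag{17}$$

with $C$ independent of $L$, $R'$ and $h$.

Bound $\mathcal G(\epsilon)$ from below by (15) with $\nu_2$, and $\mathcal G(-\epsilon)$ by (15) with $\nu_1$. Let $L\to\infty$ and then $R'\to\infty$. Since $\mathcal G(0)\to p(\theta,h)-p(\theta,0)=hm_*+o(h)$, we obtain

$$\frac{\epsilon\sigma}{|B|}-C\epsilon^2-o(h)\le\frac{C\epsilon^2}h .$$

Put $\epsilon=\delta h$, divide by $h$ and let $h\to0$. This leaves $\sigma\le C|B|\delta$ for every small $\delta>0$, a contradiction. ∎

*Proof of (c).* The function $p(\theta,0)$ is convex. Suppose its two one-sided derivatives in some coordinate differ at $\theta$. Approach $\theta$ slowly from the two sides, and pass to a common subsequence. This gives two limit states in which the conjugate observable has different expectations. That observable is an even local polynomial, so (b) is contradicted. Finally, a differentiable convex function is continuously differentiable. ∎

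**Theorem 3.** *Under the hypotheses of Theorem 2, let $D\ge4$. Then $m_*(\theta)$ is continuous. In particular it vanishes on the boundary of the ordered region.*

*Proof.* For $h>0$ let $m(\theta,h)=\partial_hp$, which exists by Theorem 1. The product formula gives $hp_L''\le p_L'$. Hence the average of $\varphi$ over $\Lambda$ has variance $O(|\Lambda|^{-1})$, and it converges to $m(\theta,h)$ in mean square.

Apply (5) to the difference between $X_R$ and this average. With $\chi_R(k)=R^{-d}\sum_{x\in\{1,\dots,R\}^d}e^{ik\cdot x}$, we get

$$\limsup_L\big\langle(X_R-m(\theta,h))^2\big\rangle\le\frac1{JN_\tau}\int\frac{d^dk}{(2\pi)^d}\,\frac{|\chi_R(k)|^2}{2\sum_j(1-\cos k_j)}.\tag{18}$$

For $d\ge3$ the right side tends to zero as $R\to\infty$, by dominated convergence. This is uniform in $h$ and locally uniform in $\theta$.

Let $(\theta_n,h_n)\to(\theta,0)$ with $h_n>0$ and $m(\theta_n,h_n)\to m'$. Choose volumes $L_n$ that grow fast enough, and pass to a subsequence. By (18) we obtain a limit state at $\theta$ in which $\bar\varphi=m'$. Theorem 2(a) gives $m'=m_*(\theta)$.

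Given any sequence $\theta_n\to\theta$, we can choose $h_n\downarrow0$ with $m(\theta_n,h_n)-m_*(\theta_n)\to0$. Hence $m_*(\theta_n)\to m_*(\theta)$. ∎

We close with the two dimensions singled out in [1].

For $D=4$ the thermal transition is continuous in both senses. Neither the energy density nor the order parameter can jump, for any even $N$ and any $J,\lambda,g>0$. The flat part of the effective potential shrinks continuously to a point.

For $D=3$ at positive temperature, Theorem 2 excludes latent heat and the coexistence of a symmetric phase with an ordered one. The integral in (18) diverges, so we do not exclude a jump of $m_*$ without coexistence. That question is listed as open in [9] even without fermions.

At zero temperature, take $N_\tau=L$ and $\mu=0$. Time is then one more large direction, the blocks are cubes, and Lemma 2 also holds for time reflections. All the proofs apply with $d$ replaced by $D$. In particular, the order parameter is continuous at the zero temperature transition in $D=3$.

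## 6 Conclusion

The one-loop series of [1] is the lowest order of the exact representation (6). The Matsubara spectrum is replaced by the distribution of Lee-Yang zeros. In the symmetric lattice model, the temperature dependence of the couplings produces neither a negative quartic coupling, in the sense of (8), nor latent heat. For $D\ge4$ it produces no jump of the order parameter either.

Without fermions, our argument gives another route to results of the type proved in [7–9]. With fermions, it needs no correlation inequality beyond those that follow from the Lee-Yang property and reflection positivity.

For real chemical potential, Theorem 1 excludes any transition when $h>0$ and $\sinh|\mu|<M$. Theorems 2 and 3 should not be expected to hold for all real $\mu$, since the large-$N$ Gross-Neveu model has a tricritical point [21]. It would be interesting to know whether they persist for small real $\mu$, and whether the continuity is uniform in the lattice spacing.
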